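\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\pf{\noindent\textit{Proof.} }
\newcommand\eop{\hfill$\Box$\medskip}

\begin{document}

\title{Lorentz Invariance Violation Constraints from GRB Time-Delays in an Arbitrary Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on Lorentz Invariance Violation (LIV) from gamma-ray bursts (GRBs) depend on the cosmology. So far this dependence has been estimated by comparing a few dark energy models, which gave shifts of 20--60\%, or by reconstructing $H(z)$, always in a homogeneous and isotropic universe. Here we find the exact worst case, with no symmetry and no Friedmann equation. We derive the LIV delay on a general spacetime and prove an optimal lower bound on it, assuming only null convergence and a band on the Hubble diagram along the line of sight. A cap on the focusing of the beam gives the optimal upper bound. For Gaussian errors and any linear model of the intrinsic lag, we show that a fit in one least favourable cosmology is valid in all admissible ones and cannot be improved. With a $\pm5\%$ distance band and a Hubble scale of at most $75\,{\rm km\,s^{-1}\,Mpc^{-1}}$, the published dispersion of GRB 221009A implies $E_{QG,1}>8.3\times10^{19}$ GeV (95\% CL) in every such spacetime, if intrinsic lags are neglected. Adding GRB 090510, a focusing cap and a free intrinsic lag common to both bursts gives $E_{QG,1}>1.6\times10^{19}$ GeV (90\% CL). Both limits lie above the Planck energy, unlike the earlier ones in which the cosmology was varied or reconstructed.
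\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity (QG) allow the speed of a photon to depend on its energy. This form of Lorentz Invariance Violation (LIV) is suppressed by a scale $E_{QG}$, expected to be near the Planck energy $E_{Pl}=1.22\times10^{19}$ GeV. The resulting delay accumulates along the path of the photon, so cosmological sources can reveal it \cite{AC98,Addazi}.

Gamma-ray bursts (GRBs) give the strongest time-of-flight limits. For linear subluminal dispersion, GRB 090510 yields $E_{QG,1}>9.3\times10^{19}$ GeV \cite{Vasileiou}. GRB 221009A yields $E_{QG,1}>1.0\times10^{20}$ GeV \cite{LHAASO} (see also \cite{PO}), and reanalyses of that burst report up to $2.1\times10^{20}$ GeV \cite{Yang,DisCan}. These numbers are obtained from the Jacob--Piran formula \cite{JP} in a fixed $\Lambda$CDM model.

Two unknowns stand between a measured lag and $E_{QG}$. The first is the intrinsic lag of the source, usually treated as a free parameter shared by bursts at different redshifts \cite{Ellis,SongMa}. The second is the cosmology, examined early on in \cite{Biesiada,Zou}. Staicova \cite{S23} fitted nine cosmological models together with the lags. She found $E_{QG,1}\gtrsim(1\text{--}5)\times10^{17}$ GeV, with a spread of 20--60\% between the models. A later study of four models reached $3.5\times10^{18}$ GeV in the least favourable of them \cite{S24}. Other authors reconstruct $H(z)$ with Gaussian processes \cite{Pan} or neural networks \cite{Tian}; the latter give $E_{QG,1}\ge2.6\times10^{15}$ GeV and $E_{QG,2}\ge1.2\times10^{10}$ GeV. All these works assume a Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric. Moreover, neither a list of models nor a smooth reconstruction tells us how large the effect of an untried cosmology could be.

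In this paper we determine that effect exactly. Theorem \ref{thm:range} gives the range of the LIV delay over all spacetimes that obey null convergence and have a given Hubble diagram to a given accuracy. Theorem \ref{thm:opt} turns this range into the best possible confidence limit. We apply the bounds to published dispersion measurements, without any new fit or simulation.

We build on several known ideas. Delays from perturbed Hamiltonians were derived for homogeneous and isotropic backgrounds in \cite{Pfeifer} and for spherical symmetry in \cite{Laanemets}. Our general derivation is a variation of the kind used for Fermat's principle \cite{PerlickBook}. The focusing equation is due to Sachs \cite{Sachs}, and the extremal role of an empty beam goes back to Zel'dovich \cite{Zeldovich}. Energy conditions were used to bound FLRW lookback times in \cite{Santos}, and the freedom of inhomogeneous models to match a Hubble diagram is shown in \cite{Mustapha}. Theorem \ref{thm:opt} applies the method of least favourable pairs for convex Gaussian problems \cite{Donoho,GJN}. To our knowledge, the optimal bounds on the delay and the LIV limits without FLRW symmetry are new.

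Section \ref{sec:theory} sets up the delay and the classes of cosmologies, and Section \ref{sec:methods} proves the two theorems. The data are listed in Section \ref{sec:data}, the limits follow in Section \ref{sec:results}, and Section \ref{sec:disc} discusses their scope.

\section{Theoretical background}
\label{sec:theory}

\subsection{Definition of LIV quantities}

We set $c=1$. Let $g$ be a smooth metric of signature $(-+++)$, and let $u$ be a smooth, future-directed unit timelike field. It defines the preferred frame, and the source and the observer move with it. A photon of momentum $p_\mu$ has energy $E=-u^\mu p_\mu$ and obeys $E^2=|\vec p\,|^2[1-s(E/E_{QG,n})^n]$, with $s=+1$ for subluminal and $s=-1$ for superluminal propagation. To first order in $\xi=s/E_{QG,n}^n$, its trajectories solve Hamilton's equations for
\begin{equation}
{\cal H}=\tfrac12 g^{\mu\nu}p_\mu p_\nu-\tfrac12\xi E^{n+2},\qquad {\cal H}=0 .
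\label{eq:ham}
\end{equation}

By the \emph{ray} we mean the unperturbed null geodesic that joins the observer to the source. Its affine parameter $\lambda$ runs from $0$ at the observer to $\lambda_s$ at the source. We normalize it so that the future-directed tangent $k$ has $-g(k,u)=1$ at the observer. The redshift along the ray is then given by $x(\lambda)\equiv1+z=-g(k,u)$, and we write $x_s=x(\lambda_s)$.

\begin{proposition}
\label{prop:delay}
Suppose that the ends of the ray are not conjugate. Two photons emitted at the same event and observed with energies $E_h$ and $E_l$ arrive with the delay
\begin{equation}
\Delta t_{LIV}=\frac{n+1}{2}\,\xi\,(E_h^n-E_l^n)\,I_n+O(\xi^2),\qquad I_n=\int_0^{\lambda_s}x^{n+2}\,d\lambda .
\label{eq:delay}
\end{equation}
\end{proposition}

\pf Fix the emission event and the observed energy $E_o$. Since the ends are not conjugate, the implicit function theorem gives a smooth family of trajectories $X_\xi(\sigma)$ that reach the observer at proper time $T(\xi)$. Hamilton's equations give $\dot X^\mu=p^\mu+\frac12(n+2)\xi E^{n+1}u^\mu$. Together with ${\cal H}=0$, this implies
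\begin{equation}
g(\dot X,\dot X)=-(n+1)\,\xi E^{n+2}+O(\xi^2).
\label{eq:norm}
\end{equation}
We differentiate ${\cal A}=\frac12\int g(\dot X,\dot X)\,d\sigma$ at $\xi=0$ in two ways. First, $X_0$ is an affinely parametrized null geodesic and the initial point is fixed. Hence only the boundary term at the observer survives, and ${\cal A}'(0)=g(p,u)\,T'(0)=-E_oT'(0)$. Second, Eq.~(\ref{eq:norm}) gives ${\cal A}'(0)=-\frac12(n+1)\int E^{n+2}d\sigma$. On the unperturbed ray $E=E_ox$ and $|d\sigma|=|d\lambda|/E_o$. Therefore $T'(0)=\frac12(n+1)E_o^nI_n$, and we subtract the results for the two energies. \eop

We call $I_n$ the \emph{kernel}. In FLRW one has $d\lambda=dz/(x^2H)$, so that $I_n=\int x^n dz/H$, as in \cite{JP}.

An emission time $bE^n$ in the source frame is observed as $b\,x_s^{n+1}E^n$. The measured dispersion $\tau\equiv\Delta t_{obs}/(E_h^n-E_l^n)$ is then
\begin{equation}
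\tau=\frac{n+1}{2}\,\xi I_n+b\,x_s^{n+1}.
\label{eq:tau}
\end{equation}
This intrinsic lag is exactly degenerate with LIV in a single burst. For $n=1$ it is the energy-dependent term of \cite{SongMa}. For fixed source-frame bands it reduces to the term $\beta(1+z)$ used in \cite{Ellis,S23}.

\subsection{Cosmology}

Let $d(\lambda)$ be the angular diameter distance along the ray. Up to the first conjugate point, in any spacetime, it satisfies \cite{Sachs,PerlickLR}
\begin{equation}
d''=-\Phi\,d,\qquad \Phi=\tfrac12R_{\mu\nu}k^\mu k^\nu+|\varsigma|^2,\qquad d(0)=0,\quad d'(0)=1,
\label{eq:sachs}
\end{equation}
where $\varsigma$ is the shear of the beam. Thus $d'=1-F$, where
\begin{equation}
F(\lambda)=\int_0^\lambda\Phi\,d\;d\tilde\lambda
\end{equation}
is the accumulated focusing. If null convergence, $R_{\mu\nu}k^\mu k^\nu\ge0$, holds on the ray, then $F$ is non-negative and non-decreasing. In general relativity this is the null energy condition for the \emph{total} matter content. It therefore allows phantom dark energy as long as $\rho_{tot}+p_{tot}\ge0$.

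Transverse BAO and supernovae measure $d$ as a function of $x$, the latter through $d_L=x^2d$. We summarize this information by a smooth reference curve $r_0(x)$ with $r_0(1)=0$, a scale $H_*$ and a tolerance $0<\epsilon<1$. Along each ray we require
\begin{equation}
1\le x\le x_s,\qquad (1-\epsilon)\,r_0(x)\le H_*d\le(1+\epsilon)\,r_0(x).
\label{eq:band}
\end{equation}
The curve $r_0$ is only a fitting function, and $x(\lambda)$ need not be monotonic. We consider two classes of cosmologies:
\begin{itemize}
\item ${\cal G}$ contains all pairs $(g,u)$ in which each ray satisfies Eq.~(\ref{eq:band}) and null convergence and has no conjugate points.
\item ${\cal F}$ contains all flat FLRW models with comoving $u$ and any $H(z)>0$ that satisfy Eq.~(\ref{eq:band}). No energy condition is imposed on them.
\end{itemize}

\section{Methods}
\label{sec:methods}

\subsection{The range of the kernel}

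Let $\psi$ be a smooth, strictly increasing function on $[1,x_s]$ with $\psi(1)=0$. For $m>0$ define
\begin{align}
J_m[\psi](x)&=\int_1^x y^m\psi'(y)\,dy, \nonumber\\
L_m[\psi]&=(1+\epsilon)\,J_m[\psi](x_c),\qquad\text{where}\quad \psi(x_c)=\frac{1-\epsilon}{1+\epsilon}\,\psi(x_s),\label{eq:LU}\\
U_m[\psi]&=(1-\epsilon)\,J_m[\psi](x_s)+2\epsilon\,x_s^m\,\psi(x_s).\nonumber
\end{align}

\begin{lemma}
\label{lem:band}
On $[0,t_s]$, let $r(t)$ be $C^1$ with $r(0)=0$, and let $x(t)\in[1,x_s]$ be continuous with $x(t_s)=x_s$. Suppose that $(1-\epsilon)\psi(x)\le r\le(1+\epsilon)\psi(x)$, and let $v_\pm$ be positive constants. If $r'\le v_+$, then $\int x^m dt\ge L_m[\psi]/v_+$. If $r'\ge v_-$, then $\int x^m dt\le U_m[\psi]/v_-$.
\end{lemma}

\pf Let $X_-$ be the inverse of $(1+\epsilon)\psi$. The band gives $x\ge X_-(r)$ and $r(t_s)\ge(1-\epsilon)\psi(x_s)$. Hence
\[
v_+\int x^m dt\ge\int X_-(r)^m\,r'\,dt=\int_0^{r(t_s)}X_-^m\,dr\ge\int_0^{(1-\epsilon)\psi(x_s)}X_-^m\,dr=L_m[\psi].
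\]
Let $X_+$ be the inverse of $(1-\epsilon)\psi$, continued by the constant $x_s$. The band gives $x\le X_+(r)$ and $r(t_s)\le(1+\epsilon)\psi(x_s)$. Hence
\[
v_-\int x^m dt\le\int X_+(r)^m\,r'\,dt\le\int_0^{(1+\epsilon)\psi(x_s)}X_+^m\,dr=U_m[\psi].
\]
\eop

The next lemma shows that the geometry imposes no further restriction on a set of rays.

\begin{lemma}
\label{lem:real}
For finitely many rays in distinct directions, prescribe smooth functions $x_i(\lambda)>0$ and $\Phi_i(\lambda)\ge0$ with $x_i(0)=1$. Suppose that near $\lambda=0$ the $x_i$ coincide and the $\Phi_i$ vanish. Then some pair $(g,u)$ realizes these data with shear-free beams. If all the $\Phi_i$ vanish, $g$ can be the Minkowski metric.
\end{lemma}

\pf Start in Minkowski space with coordinates $(t,\vec q\,)$ and rays $t=-\lambda$, $\vec q=\lambda\vec e_i$. Take $u=(\cosh\theta,\,\sinh\theta\;\vec q/|\vec q\,|)$. On the rays $x=e^\theta$, so we need $\theta=\ln x_i$ there. Near the observer set $\theta=|\vec q\,|\,G(-t)$, where $G$ is a smooth extension of $\lambda^{-1}\ln x_i(\lambda)$. This makes $u$ smooth at $\vec q=0$. Away from the observer the rays are disjoint, and a partition of unity extends $\theta$.

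Next let $\ell_i=(\vec e_i\cdot\vec q-t)/2$, which equals $\lambda$ on ray $i$, and let $\vec y_i$ be the part of $\vec q$ orthogonal to $\vec e_i$. Set
\[
g=\eta-\sum_i c_i\,\Phi_i(\ell_i)\,|\vec y_i|^2\,d\ell_i^2 .
\]
The cutoffs $c_i$ are supported in thin disjoint tubes and equal $1$ near the part of ray $i$ where $\Phi_i\neq0$. Each $d\ell_i$ is null, so $g$ is Lorentzian. The added term vanishes to second order on the rays, which therefore remain null geodesics with the same $\lambda$. Near ray $i$ the metric is a plane wave, and the Jacobi equation is $\vec y_i{}''=-\Phi_i\vec y_i$. Thus the beam has no shear and $R_{\mu\nu}k^\mu k^\nu=2\Phi_i$. In thin tubes $u$ stays timelike, and normalizing it does not change it on the rays. \eop

\begin{theorem}
\label{thm:range}
Let $\chi_0=x\,r_0$.
\begin{enumerate}
\item[(a)] If $r_0'>0$ on $[1,x_s]$, then every cosmology in ${\cal G}$ satisfies
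\begin{equation}
H_*I_n\ge L_{n+2}[r_0].
\label{eq:main}
\end{equation}
If also $F(\lambda_s)\le f<1$, then $H_*I_n\le U_{n+2}[r_0]/(1-f)$.
\item[(b)] If $\chi_0'>0$ on $[1,x_s]$, then every cosmology in ${\cal F}$ satisfies $L_n[\chi_0]\le H_*I_n\le U_n[\chi_0]$.
\item[(c)] All four bounds are optimal, and without a cap $f<1$ the kernel is unbounded in ${\cal G}$. For several sources as in (a), in distinct directions, the closure of the set of kernel vectors in ${\cal G}$ is the product of the individual intervals.
\item[(d)] Suppose that $r_0>0$ on $(1,x_s]$ and that its only critical point is a non-degenerate maximum at $x_*<x_s$. Then the infimum of $H_*I_n$ over ${\cal G}$ is $L_{n+2}[r_0]$, evaluated with $x_*$ in place of $x_s$.
\end{enumerate}
\end{theorem}

\pf (a) Apply Lemma \ref{lem:band} with $t=H_*\lambda$, $r=H_*d$, $\psi=r_0$ and $m=n+2$. By Eq.~(\ref{eq:sachs}), $r'=1-F\le1$. Under the cap we also have $r'\ge1-f$.

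(b) Let $\chi$ be the comoving distance, so that $I_n=\int x^n d\chi$ and $xd=\chi$. Apply Lemma \ref{lem:band} with $t=r=H_*\chi$, $\psi=\chi_0$ and $m=n$.

(c) Consider the two profiles
\[
\varrho_-(x)=\min\{(1+\epsilon)\psi(x),\,(1-\epsilon)\psi(x_s)\},\qquad
\varrho_+(x)=\begin{cases}(1-\epsilon)\psi(x),&x<x_s,\\(1+\epsilon)\psi(x_s),&x=x_s.\end{cases}
\]
For them $\int x^m d\varrho$ equals $L_m[\psi]$ and $U_m[\psi]$, respectively. Each is a pointwise limit of smooth profiles $\varrho$ that lie in the band, have $\varrho'>0$, and equal $(1-\epsilon)\psi$ near $x=1$. To obtain these, take a convex combination with a small weight on $\psi$, round off the corner or the step, and let $\varrho/\psi$ rise from $1-\epsilon$ on a short initial interval. The integrals converge, because $\int x^m d\varrho=x_s^m\varrho(x_s)-m\int x^{m-1}\varrho\,dx$.

For ${\cal F}$, take $\psi=\chi_0$ and $H=H_*/\varrho'$. This proves that (b) is optimal.

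For ${\cal G}$, take $\psi=r_0$ and a smooth non-increasing function $v(x)>0$ that equals $1$ near $x=1$. Define the ray by
\begin{equation}
H_*\,d\lambda=\frac{\varrho'(x)}{v(x)}\,dx,\qquad H_*d=\varrho(x).
\label{eq:constr}
\end{equation}
Then $d'=v$, so $\Phi=-d''/d\ge0$ and $F=1-v$. Lemma \ref{lem:real} realizes these data, with $H_*I_n=\int x^{n+2}\varrho'\,dx/v$. Taking $v=1$ and $\varrho\to\varrho_-$ approaches the lower bound. Taking $\varrho\to\varrho_+$, with $v$ falling to $1-f$ ever closer to $x=1$, approaches the upper bound, which diverges as $f\to1$. Convex combinations of the pairs $(\varrho,v)$ give all intermediate values. By Lemma \ref{lem:real}, these choices can be made independently on each ray.

(d) Stop the ray where it first reaches $x_*$, and apply Lemma \ref{lem:band} to that part as in (a). This gives the bound. For optimality, start from the profile $\min\{(1+\epsilon)r_0(x),(1-\epsilon)r_0(x_*)\}$ on $[1,x_s]$ and smooth it as in (c). The resulting $\varrho$ lies in the band, and its only critical point is a non-degenerate maximum at $x_*$. Take $v=\min\{1,(x_*-x)/\delta\}$ with the corner rounded. Both $\varrho'$ and $v$ have a simple zero at $x_*$, so $\varrho'/v$ is smooth and positive, and Eq.~(\ref{eq:constr}) again defines an admissible ray. On $[x_*-\delta,x_s]$ we have $\varrho'/v=O(\delta)$. Hence $H_*I_n\to\int_1^{x_*}x^{n+2}d\varrho$ as $\delta\to0$, and this integral can be made arbitrarily close to the stated value. \eop

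Two further effects are easy to bound.

\emph{Spatial curvature.} In an FLRW model with curvature $|K|\le\omega H_*^2$, the transverse distance $D=xd$ obeys $(dD/d\chi)^2=1-KD^2$. Put $\bar D=(1+\epsilon)\chi_0(x_s)$ and suppose that $\omega\bar D^2<1$. Lemma \ref{lem:band} with $r=H_*D$ gives
\begin{equation}
\frac{L_n[\chi_0]}{\sqrt{1+\omega\bar D^2}}\le H_*I_n\le\frac{U_n[\chi_0]}{\sqrt{1-\omega\bar D^2}} .
\label{eq:curv}
\end{equation}

\emph{Peculiar velocities.} Suppose that Eq.~(\ref{eq:band}) holds only after $x(\lambda)$ is multiplied by a factor between $e^{-\delta}$ and $e^{\delta}$. By Eq.~(\ref{eq:delay}), the bounds in (a) then change by at most $e^{\pm(n+2)\delta}$. For $n=1$ and $600\,{\rm km\,s^{-1}}$ this is $0.6\%$, which we do not include below.

\subsection{The optimal confidence limit}

Consider a sample of lags with known Gaussian errors. After scaling to unit covariance, the data take the form
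\begin{equation}
y=a\,I+W\beta+e,\qquad e\sim N(0,{\bf 1}).
\label{eq:reg}
\end{equation}
Here $a\ge0$ is proportional to $E_{QG,n}^{-n}$, $I$ is the scaled vector of kernels, and the known matrix $W$ describes the intrinsic lags, with free coefficients $\beta$. This covers Eq.~(\ref{eq:tau}) and the lag model of \cite{Ellis,S23}. The superluminal case follows by changing the sign of $y$.

Let $P$ be the orthogonal projector that removes the columns of $W$, and let ${\cal C}$ be the closure of the set of admissible vectors $PI$. We assume that ${\cal C}$ is convex. This holds for ${\cal G}$ by Theorem \ref{thm:range}(c). It also holds for ${\cal F}$, since there $I$ is linear in $\chi(x)$ and the admissible functions $\chi$ form a convex set. Let $\pi$ be the point of ${\cal C}$ with the smallest norm, and put $S=|\pi|$. Write $\Psi$ for the standard normal distribution function, and let $\Psi(q)=\gamma$.

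\begin{theorem}
\label{thm:opt}
If $S>0$, then
\begin{equation}
a_{up}=\max\left\{0,\ \frac{\pi\cdot y}{S^2}+\frac{q}{S}\right\}
\end{equation}
satisfies $\Pr(a\le a_{up})\ge\gamma$ for all $a\ge0$, all $\beta$ and all admissible cosmologies. Let $A(y)$ be any upper limit with this property. If there is no LIV, then for every $a_1>0$
\begin{equation}
\Pr(A<a_1)\le\Psi(a_1S-q),
\label{eq:power}
\end{equation}
with equality for $A=a_{up}$. If $S=0$, no valid limit excludes any $a_1$ with probability greater than $1-\gamma$.
\end{theorem}

\pf By convexity and the minimality of $\pi$, we have $\pi\cdot I=\pi\cdot PI\ge S^2$ for every admissible $I$. Also $\pi\cdot W\beta=0$. Hence $\pi\cdot y/S^2\ge a+Z/S$, where $Z=\pi\cdot e/S$ is standard normal. It follows that $a\le a_{up}$ whenever $Z\ge-q$, which has probability $\gamma$. For $a=0$ we get $\Pr(a_{up}<a_1)=\Pr(Z+q<a_1S)=\Psi(a_1S-q)$.

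Now let the true parameters be $a=0$ and $\beta_0$. For an admissible $I$, choose $\beta_1$ such that $W\beta_1=W\beta_0-a_1(1-P)I$. Under $(a_1,I,\beta_1)$ the mean of $y$ differs from the true mean by $a_1PI$, and the event $A<a_1$ has probability at most $1-\gamma$. By the Neyman--Pearson lemma, its true probability is at most $\Psi(a_1|PI|-q)$. The infimum over $I$ gives Eq.~(\ref{eq:power}), also when $S=0$. \eop

The limit $a_{up}$ is the ordinary least-squares limit computed in the least favourable cosmology, the one with $PI=\pi$. A single fit therefore replaces the scan over models. Relative to a fiducial model $I_0$, the sensitivity is reduced by exactly the factor $S/|PI_0|$.

\section{Datasets}
\label{sec:data}

For $z\le1$ we use the kinematic reference curve
\begin{equation}
\chi_0=z-0.24\,z^2,\qquad r_0=\chi_0/(1+z),\qquad\epsilon=0.05 .
\label{eq:ref}
\end{equation}
The band corresponds to about $\pm0.1$ mag. The curve has deceleration parameter $q_0=-0.52$, in agreement with the supernova value $-0.51\pm0.024$ \cite{Riess}. DESI DR2 \cite{DESI} measures $D_M/r_d=13.588\pm0.167$, $17.351\pm0.177$ and $21.576\pm0.152$ at $z=0.510$, $0.706$ and $0.934$. Dividing by $\chi_0$ gives $30.36\pm0.37$, $29.59\pm0.30$ and $29.77\pm0.21$. With $c/(H_*r_d)=30$, the band thus contains all three $3\sigma$ intervals. These data are sky averages at a few redshifts. That the band holds along our two rays is a hypothesis, and the confidence levels below are conditional on it.

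We allow any $H_*\le75\,{\rm km\,s^{-1}\,Mpc^{-1}}$, which includes both the Planck \cite{Planck} and the SH0ES \cite{Riess} calibration. All our limits on $E_{QG,n}^n$ scale as $1/H_*$, so we evaluate them at the largest value.

We use two time-delay measurements. Each was published as a limit on $E_{QG,n}$, for a fiducial Hubble constant $H_i$ and a fiducial dimensionless kernel $\kappa_i$.
\begin{itemize}
\item Burst A is GRB 221009A, at $z=0.151$. The LHAASO maximum likelihood (MINOS) analysis \cite{LHAASO} uses $H_A=67.36\,{\rm km\,s^{-1}\,Mpc^{-1}}$ and $\Omega_m=0.315$. Its 95\% intervals give the subluminal limits $E_A=1.0\times10^{20}$ GeV ($n=1$) and $6.9\times10^{11}$ GeV ($n=2$). The superluminal limits are $\bar E_A=1.1\times10^{20}$ GeV and $7.0\times10^{11}$ GeV.
\item Burst B is GRB 090510, at $z=0.903$. The Fermi-LAT analysis \cite{Vasileiou} uses $H_B=73.8\,{\rm km\,s^{-1}\,Mpc^{-1}}$, with $\kappa_B=1.03$ ($n=1$) and $1.50$ ($n=2$). Its 95\% subluminal limits are $E_B=9.3\times10^{19}$ GeV and $1.3\times10^{11}$ GeV. These are the best of three methods, and we take their confidence level as published.
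\end{itemize}
Undoing the fiducial conversion recovers the measured bounds on the dispersion:
\begin{equation}
-\frac{\kappa_A}{H_A\bar E_A^n}\le\frac{2\tau_A}{n+1}\le\frac{\kappa_A}{H_AE_A^n},\qquad
\frac{2\tau_B}{n+1}\le\frac{\kappa_B}{H_BE_B^n}.
\label{eq:data}
\end{equation}

When we need an upper bound on the kernel of burst A in ${\cal G}$, we impose the cap $f=0.05$. The flat FLRW model with distances (\ref{eq:ref}) has $F=\chi_0/\chi_0'-z=0.0059$ at this redshift, so the cap allows eight times the average focusing.

\section{Results}
\label{sec:results}

\subsection{LIV parameters}

We treat the subluminal case. The kernel bounds have closed forms, given with their values in the Appendix. We write $I_i^-$ and $I_i^+$ for the lower and upper bounds on $H_*I_n$ for burst $i$.

With no intrinsic lag, Eqs.~(\ref{eq:tau}) and (\ref{eq:data}) give for each burst
\begin{equation}
E_{QG,n}^n\ge E_i^n\,\frac{H_i}{H_*}\,\frac{I_i^-}{\kappa_i}.
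\label{eq:single}
\end{equation}
No focusing cap is needed here. For GRB 221009A in ${\cal G}$, the factor that multiplies $E_A$ for $n=1$ is $(67.36/75)(0.1450/0.1563)=0.83$. The same factor applies to any other limit from this burst that uses the same fiducial model.

With a free lag $b$ common to both bursts, we divide Eq.~(\ref{eq:tau}) by $x_s^{n+1}$ and subtract. The lag cancels, and
\begin{equation}
\frac{1}{E_{QG,n}^n}\left[\frac{I_B^-}{x_B^{n+1}}-\frac{I_A^+}{x_A^{n+1}}\right]
\le\frac{H_*\kappa_B}{H_Bx_B^{n+1}E_B^n}+\frac{H_*\kappa_A}{H_Ax_A^{n+1}\bar E_A^n}.
\label{eq:pair}
\end{equation}
In ${\cal G}$, the bracket corresponds to the least favourable cosmology of Theorem \ref{thm:opt}. We use only the published endpoints, so Eq.~(\ref{eq:pair}) does not require Gaussian errors. By the union bound it holds with at least 90\% confidence.

For $n=1$ the right-hand side is $4.31\times10^{-21}\,{\rm GeV^{-1}}$, and the bracket is $0.0698$ in ${\cal G}$ and $0.128$ in ${\cal F}$. For $n=2$ the right-hand side is $1.34\times10^{-23}\,{\rm GeV^{-2}}$, and the bracket is $0.0165$ in ${\cal G}$ and $0.0687$ in ${\cal F}$. The limits are collected in Table \ref{tab:limits}.

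\begin{table}[h]
\begin{center}
\footnotesize
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$n$ & Data and intrinsic lag & CL & Fixed $\Lambda$CDM & Any dark energy (${\cal F}$) & Any spacetime (${\cal G}$)\\
\hline
1 & 221009A, $b=0$ & 95\% & $1.0\times10^{20}$ & $8.4\times10^{19}$ & $8.3\times10^{19}$\\
1 & 090510, $b=0$ & 95\% & $9.3\times10^{19}$ & $8.1\times10^{19}$ & $6.5\times10^{19}$\\
1 & both, $b$ free & 90\% & -- & $2.9\times10^{19}$ & $1.6\times10^{19}$\\
\hline
2 & 221009A, $b=0$ & 95\% & $6.9\times10^{11}$ & $6.3\times10^{11}$ & $6.2\times10^{11}$\\
2 & 090510, $b=0$ & 95\% & $1.3\times10^{11}$ & $1.1\times10^{11}$ & $1.0\times10^{11}$\\
2 & both, $b$ free & 90\% & -- & $7.1\times10^{10}$ & $3.5\times10^{10}$\\
\hline
\end{tabular}
\end{center}
\caption{Lower limits on $E_{QG,n}$ in GeV. The fixed $\Lambda$CDM column is from \cite{LHAASO,Vasileiou}. The last two columns are rounded down. The entries with free $b$ in ${\cal G}$ use $f=0.05$ for GRB 221009A.}
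\label{tab:limits}
\end{table}

Every linear limit in the table exceeds $E_{Pl}$. The weakest one leaves both the spacetime and the common lag free. It is about 30 times the best limit of \cite{S23}, more than four times the $3.5\times10^{18}$ GeV of \cite{S24}, and 6000 times the reconstruction-based limit of \cite{Tian}. Those works use keV--MeV lags and their own lag models, so the numerical gain comes from the higher photon energies. The role of Theorem \ref{thm:range} is to show that these data keep their strength when the cosmological model is removed.

\subsection{Cosmology}

The bounds let us separate the ways in which the cosmology enters. We quote changes of the linear kernel relative to the flat FLRW model with distances (\ref{eq:ref}).

\emph{Dark energy} acts only through the Hubble diagram, since the interval in Theorem \ref{thm:range}(b) shrinks to a point as $\epsilon\to0$. For $\epsilon=0.05$, no dark energy model can change the kernel by more than $5.8\%$ for burst A or $8.5\%$ for burst B.

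\emph{Spatial curvature} with $\omega=0.1$ widens these intervals by less than $0.2\%$ and $3\%$, respectively, according to Eq.~(\ref{eq:curv}).

\emph{Inhomogeneity and anisotropy} lower the kernel by at most $0.2\%$ for A and $10\%$ for B if the Hubble diagram is known exactly. With $\epsilon=0.05$, the worst cases are $7.3\%$ and $26\%$.

For GRB 221009A the largest single effect is therefore the calibration of $H_*$, which costs $10\%$, and the total loss is $17\%$. The 20\% found in \cite{S23} for keV samples is thus not a general minimum for the impact of cosmology.

The theorems also show where distance data stop being sufficient. By Theorem \ref{thm:range}(d), the guaranteed delay in ${\cal G}$ does not grow beyond the maximum of the angular diameter distance, near $z=1.6$. To benefit from more distant bursts one needs an additional assumption, such as FLRW symmetry. Similarly, the two-burst limit needs a focusing cap. For $n=1$, the bracket in Eq.~(\ref{eq:pair}) vanishes at $f\simeq0.38$, over sixty times the average focusing. For larger $f$ we have $S=0$, and by Theorem \ref{thm:opt} no analysis of the two dispersions can give a useful limit.

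\section{Discussion}
\label{sec:disc}

We have determined the full range of the LIV delay over all spacetimes with null convergence and a given band on the Hubble diagram, and the best confidence limit that is valid throughout this class. For the nearby GRB 221009A the worst case is mild, and the limit stays at $6.8\,E_{Pl}$. Together with GRB 090510, a limit of $1.3\,E_{Pl}$ remains when a common intrinsic lag is also left free. It rises to $2.4\,E_{Pl}$ for flat FLRW with arbitrary dark energy.

These limits do not exceed the best ones obtained in a fixed $\Lambda$CDM model. They cannot do so with the same data, because that model belongs to our classes. The improvement is over the limits in which the cosmology is varied or reconstructed, both in value and in the range of cosmologies covered. We have not refitted the samples of \cite{S23,S24}. For them, Theorem \ref{thm:opt} reduces the problem in ${\cal F}$ to one convex minimization.

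Three assumptions should be kept in mind. First, the band (\ref{eq:band}), and the cap where it is used, must hold on the actual lines of sight. Second, a common $b$ is a strong hypothesis when a TeV afterglow is compared with GeV prompt emission. If the coefficients differ, with $b_A/b_B$ close to $0.43$ for $n=1$, intrinsic lags can hide LIV in both bursts even in a known cosmology. Third, we have used the preferred-frame Hamiltonian (\ref{eq:ham}), and deformed relativity can lead to other redshift dependences \cite{Rosati}.

A bright burst of the same type as GRB 221009A at a different redshift would make the second assumption much safer. If such measurements are published as intervals on $\tau$, the bounds derived here apply to them directly.

\appendix
\section{Table with the kernel bounds}

For the reference curve (\ref{eq:ref}) we have $r_0=1.48-0.24x-1.24/x$ and $\chi_0'=1.48-0.48x$. Both $r_0$ and $\chi_0$ are increasing for $z\le1$, and
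\begin{align*}
J_{n+2}[r_0](x)&=1.24\,\frac{x^{n+1}-1}{n+1}-0.24\,\frac{x^{n+3}-1}{n+3},\\
J_n[\chi_0](x)&=1.48\,\frac{x^{n+1}-1}{n+1}-0.48\,\frac{x^{n+2}-1}{n+2}.
\end{align*}
The point $x_c$ in Eq.~(\ref{eq:LU}) solves a quadratic equation. For burst A, $\chi_0(x_s)=0.14553$, and $x_c=1.13404$ for $r_0$ and $1.13611$ for $\chi_0$. For burst B, $\chi_0(x_s)=0.70730$, and $x_c=1.66802$ for $r_0$ and $1.78956$ for $\chi_0$. The fiducial kernel $\kappa_A=\int_0^{0.151}x^n(0.315x^3+0.685)^{-1/2}dz$ follows from the three-point Simpson rule. Table \ref{tab:kernels} lists the results.

\begin{table}[h]
\begin{center}
\footnotesize
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{A, $x_s=1.151$} & \multicolumn{2}{c|}{B, $x_s=1.903$}\\
 & $n=1$ & $n=2$ & $n=1$ & $n=2$\\
\hline
${\cal G}$, lower: $L_{n+2}[r_0]$ & 0.1450 & 0.1548 & 0.735 & 0.979\\
${\cal G}$, upper: $U_{n+2}[r_0]/0.95$ & 0.1764 & 0.1914 & -- & --\\
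${\cal F}$, lower: $L_n[\chi_0]$ & 0.1475 & 0.1576 & 0.916 & 1.284\\
${\cal F}$, upper: $U_n[\chi_0]$ & 0.1654 & 0.1792 & 1.082 & 1.637\\
\hline
${\cal G}$, lower, $\epsilon\to0$: $J_{n+2}[r_0](x_s)$ & 0.1561 & 0.1680 & 0.898 & 1.285\\
${\cal F}$, $\epsilon\to0$: $J_n[\chi_0](x_s)$ & 0.1564 & 0.1683 & 0.997 & 1.453\\
Fiducial $\kappa_i$ & 0.1563 & 0.1683 & 1.03 & 1.50\\
\hline
\end{tabular}
\end{center}
\caption{Values of $H_*I_n$. The first four rows use $\epsilon=0.05$ and are rounded outwards.}
\label{tab:kernels}
\end{table}

\end{document}
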